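\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\irr}{irr}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
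\newcommand{\eps}{\varepsilon}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert schemes of points on compound simple surfaces]{The Hilbert schemes of points on surfaces with compound simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert scheme of points, smoothability, maximal Cohen-Macaulay modules, triple points, simple curve singularities}


\begin{abstract}
We prove that all Hilbert schemes of points on an integral surface are irreducible if every singular point is a hypersurface singularity with an $ADE$ plane section. This includes every double point and every hypersurface triple point whose tangent cone is not a triple plane, isolated or not.
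\end{abstract}
\maketitle

The aim of this article is to show that the irreducibility of the Hilbert schemes of points $\Hilb^d(X)$ extends far beyond surfaces with rational double points. The surfaces we treat can have triple points, curves of singularities, and singular points of arbitrarily large geometric genus.

For an integral curve, all Hilbert schemes of points are irreducible exactly when the curve is locally planar (\cite{AIK,R80}). For a smooth surface irreducibility is due to Fogarty (\cite{F68}). Zheng (\cite{Z}) proved it for surfaces with rational double points, and an approach through quiver varieties is developed in \cite{CGGS,CY}. In the other direction, $\Hilb^d(X)$ is reducible for large $d$ if $X$ is the cone over a twisted cubic (\cite{Z}) or over a smooth curve of degree at least $5$ (\cite{MP13}), and for $d\geq 22$ if $X\subset\A^3$ has a point of multiplicity at least $5$ (\cite{GL}). Zheng speculated that rational double points are the only singularities for which irreducibility holds (\cite[Section 5]{Z}). Graffeo and Lella raise the same question, and list hypersurface singularities of multiplicity $2$, $3$ and $4$ as the open cases (\cite[Introduction]{GL}; see also \cite{J24}).

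We find that it is enough for a \emph{plane section} of the singularity to be of type $ADE$. Call a point of a surface \emph{compound simple} if it is smooth, or if it has a local equation $f(x,y,z)=0$ such that $f(0,y,z)=0$ is an $ADE$ curve singularity. For a reduced equation $f$ this means precisely that
\[
f\notin\m^4\qquad\text{and}\qquad f\notin\big((\ell)+\m^2\big)^3\ \text{ for every linear form }\ell,
\]
where $\m=(x,y,z)$.

\begin{mainthm}[Theorem \ref{main}]\label{A}
Let $X$ be an integral quasi-projective surface all of whose points are compound simple. Then $\Hilb^d(X)$ is irreducible of dimension $2d$ for every $d$.
\end{mainthm}

Thus the question above has a negative answer. Theorem \ref{A} settles multiplicity $2$, and it settles all hypersurface triple points except those of the form $z^3+a(x,y)z+b(x,y)$ with $a$ and $b$ of orders at least $4$ and $6$. Some exception is necessary, since the Hilbert schemes of $z^3+x^9+y^9=0$ are not all irreducible (Example \ref{bad}).

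We deduce Theorem \ref{A} from a smoothability criterion on threefolds, in which the length is not restricted. Recall that $\Hilb^d(\A^3)$ is reducible for $d\geq78$ (\cite{I84}).

\begin{mainthm}[Theorem \ref{smoothable}]\label{B}
Let $Z$ be a finite subscheme of a smooth threefold. Suppose that at no point the ideal of $Z$ is contained in $\m^4$ or in an ideal $((\ell)+\m^2)^3$. Then $Z$ is smoothable, and so is every pair $Z'\subset Z$ of colength one.
\end{mainthm}

The central step of \cite{Z} deforms reflexive modules to free modules by means of their classification. No such classification is available on our surfaces, and we obtain the corresponding statement as a consequence.

\begin{mainthm}[Theorem \ref{modules}]\label{Cc}
On a normal compound simple surface singularity, every reflexive module with trivial determinant deforms to a locally free module.
\end{mainthm}

For pairs our hypothesis is also necessary. Write $\Hilb^{d-1,d}$ for the nested Hilbert scheme of pairs $Z'\subset Z$ of lengths $d-1$ and $d$.

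\begin{mainthm}[Theorem \ref{characterization}]\label{D}
For a normal integral surface $X$ in a smooth threefold $Y$ the following are equivalent:
\begin{enumerate}
\item all points of $X$ are compound simple;
\item every pair of finite subschemes $Z'\subset Z\subset X$ of colength one is smoothable in $Y$;
\item $\dim\Hilb^{d-1,d}(X)-2d$ is bounded independently of $d$.
\end{enumerate}
\end{mainthm}

We do not prove a converse to Theorem \ref{A} itself. In particular, we do not decide whether the Hilbert schemes of an ordinary quadruple point are irreducible.

The proof of Theorem \ref{B} compares two estimates. The induction on nested Hilbert schemes used by Ellingsrud, Str{\o}mme and Lehn on smooth surfaces (\cite{ES98,EL99}) shows that a first non-smoothable component can fall short of the expected dimension only by an amount \emph{linear} in the socle dimension. We prove that a punctual family on a compound simple surface falls short of it by an amount \emph{quadratic} in the size of the associated matrix factorization (Theorem \ref{bound}). For this we degenerate the surface to the product of an $ADE$ curve and a line. A finite subscheme then becomes a module over the curve with an endomorphism, and we use the finite Cohen-Macaulay type of the curve in place of that of the surface.

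The sections are arranged as follows. Section 1 fixes notation and recalls facts on maximal Cohen-Macaulay modules. Section 2 proves the quadratic estimate. Section 3 contains Theorems \ref{A} and \ref{B}, and Section 4 their consequences. The last section constructs large families on the remaining hypersurface singularities and proves Theorem \ref{D}.

\section{Preliminaries}

We work over $\C$, and surfaces and threefolds are quasi-projective. We put $S=\C[[x,y,z]]$, with maximal ideal $\m$. The minimal number of generators of a module is denoted by $\nu$, and $\hom$, $\ext^i$ are the dimensions of $\Hom$, $\Ext^i$.

\subsection{Hilbert schemes}

A \emph{pair} always means finite subschemes $Z'\subset Z$ whose lengths differ by one. The point at which they differ is the \emph{residual point}. A subscheme or a pair is \emph{smoothable} if it lies in the closure of the locus of reduced ones. The \emph{type} of $Z$ at $p$ is the dimension of the socle of $\cO_{Z,p}$, or equivalently the number of generators of the dualizing module $\omega_{Z,p}$. We use the following standard facts.

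\begin{enumerate}
\item[(H1)] Embedded deformations of a finite scheme, or of a pair, are products of deformations of the connected components, and depend only on the completed local rings of the ambient variety.
\item[(H2)] $\Hilb^{d-1,d}(Y)$ is the projectivization $\mathbb{P}(\mathcal{I})$ of the universal ideal on $\Hilb^{d-1}(Y)\times Y$. The pairs with given $Z$ and given residual point $p$ correspond to the lines in the socle of $\cO_{Z,p}$ (cf.\ \cite{ES98}).
\item[(H3)] For a smooth irreducible surface, $\Hilb^d$ and $\Hilb^{d-1,d}$ are irreducible of dimension $2d$ (\cite{F68,C98,ES98}).
\item[(H4)] A finite Gorenstein subscheme of a smooth threefold is smoothable (\cite{BE77,K78}).
\end{enumerate}

\subsection{Compound simple singularities}

For a nonzero linear form $\ell$ put $\fa_\ell=(\ell)+\m^2$. The ideal $\fa_z^3$ consists of the series of order at least $6$ for the weights $(1,1,2)$.

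\begin{defn}
A series $f\in\m$ is \emph{compound simple} if, in suitable coordinates, the \emph{section} $g=f(0,y,z)$ defines a smooth curve or an $ADE$ curve singularity. An ideal of $S$ is \emph{admissible} if it is contained neither in $\m^4$ nor in any $\fa_\ell^3$. A finite subscheme of a smooth threefold is admissible if its ideal is admissible at every point.
\end{defn}

Subschemes of admissible schemes are admissible. Admissibility is an open condition on the Hilbert scheme, because at each point the excluded ideals form a projective family.

\begin{lemma}\label{sections}
A reduced series $f\in\m$ is compound simple if and only if $(f)$ is admissible. If $f$ has order $3$ and its initial form is not a cube, the section can be taken of type $D$.
\end{lemma}

\begin{proof}
The $ADE$ curves are the reduced double points (type $A$), the reduced triple points with at least two tangents (type $D$), and the reduced triple points with a single tangent $z=0$ whose equation is not in $(z,y^2)^3$ (type $E$); see \cite[II.8]{BHPV}. So no section of an element of $\m^4$ or $\fa_\ell^3$ is smooth or of type $ADE$. Conversely, let $(f)$ be admissible. A general plane section is reduced by the local Bertini theorem, and has the same order as $f$. If the order is $3$, its initial form is a cube only if that of $f$ is a cube, say $z^3$. In that case a general section has the same order as $f$ for the weights $(1,1,2)$, and this order is less than $6$.
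\end{proof}

\subsection{Maximal Cohen-Macaulay modules}

The references for this subsection are \cite{E80,Bu,Y90}. We abbreviate maximal Cohen-Macaulay to MCM. Over a complete hypersurface ring $R$ with equation $f$, an MCM module $M$ without free summands is the cokernel of a matrix $\alpha$ in a matrix factorization $\alpha\beta=f\cdot\mathrm{id}$ of size $\nu(M)$, all of whose entries lie in the maximal ideal. For a finite $R$-module $V$, or a bounded complex of such modules, the number
\[
b(V)=\dim\Tor_i^R(V,\C),\qquad i\gg0,
\]
does not depend on $i$. It is unchanged by shifts and depends only on the image of $V$ in the singularity category, which is the stable category of MCM modules. It is additive in direct sums, and $b(M)=\nu(M)$ for $M$ as above.

For a finite subscheme $Z$ of $\Spec S/(f)$ we write $b_f(Z)=b(\cO_Z)$; here one can take $i=3$. The function $b_f(Z)$ is upper semicontinuous in $(Z,f)$. Indeed, if $f=xf_1+yf_2+zf_3$, then $\C$ has a free resolution (Tate's) of fixed shape, with entries among $0,\pm x,\pm y,\pm z,\pm f_j$, and we tensor it with $\cO_Z$.

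Now let $A=\C[[y,z]]/(g)$ be an $ADE$ curve singularity and let $\cC$ be its stable category of MCM modules, with morphism spaces $\sHom$. It is a triangulated category with finite-dimensional morphism spaces, and it has the following properties.

\begin{enumerate}
\item[(C1)] There are finitely many indecomposable objects $X$. They satisfy $b(X)\leq m$, where $m=2$ in types $A$ and $D$, and $m=6$ in type $E$. The matrix factorizations are listed in \cite[Chapters 5 and 9]{Y90}.
\item[(C2)] We have $[2]\cong\mathrm{id}$, and there is a natural duality $\sHom(M,N)\cong\sHom(N,M)^*$ (Auslander duality in dimension one). The Auslander-Reiten translate of $X$ is $X[1]$.
\end{enumerate}

\begin{lemma}\label{homs}
For $M,N\in\cC$ we have $\dim\sHom(M,N)+\dim\sHom(M[1],N)\geq b(M)b(N)$.
\end{lemma}

\begin{proof}
The left side is the dimension of the homology of the $\mathbb{Z}/2$-graded $\Hom$ complex of the two minimal matrix factorizations. This complex is free of rank $4b(M)b(N)$ over $\C[[y,z]]$. Reduction modulo $y$, and then modulo $z$, at most doubles the dimension of the homology each time. After both reductions the differential is zero.
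\end{proof}

\section{Endomorphisms of MCM modules}

In this section we prove the following estimate.

\begin{theorem}\label{bound}
Let $f\in\m^2$ be compound simple, and let $m$ be the number attached to its section in {\rm(C1)}. Let $b\geq0$, and let $\Sigma$ be an irreducible locally closed family of length $n$ subschemes of $\Spec S/(f)$ with $b_f(Z)\geq b$ for all $Z\in\Sigma$. Then $\dim\Sigma\leq 2n-1$ and
\[
\dim\Sigma\leq 2n-\frac{b^2-m^2}{16}.
\]
If $b>0$, then also $\dim\Sigma\leq2n-2$.
\end{theorem}

We first show that endomorphisms in $\cC$ with a large cone are rare (Proposition \ref{cones}). We then transfer this to the Hilbert scheme by a tangent space computation (Lemma \ref{tangent}).

\subsection{Endomorphisms with a large cone}

A \emph{$\cC$-module} is a contravariant $\C$-linear functor from $\cC$ to finite-dimensional vector spaces. The $\cC$-module $P_M=\sHom(-,M)$ is projective. By (C2) it is also injective, and $\Hom(G,P_M)=G(M)^*$.

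Let $J$ be the set of indecomposable objects of $\cC$. A $\cC$-module $G$ has a dimension vector $e=(\dim G(X))_{X\in J}$, and an object $M$ has a vector $w\in\mathbb{Z}^J$ of multiplicities, so that $\dim G(M)=e\cdot w$. The shift induces an involution $\sigma$ of $\mathbb{R}^J$, and we put $\bar w=w+\sigma w$.

We regard $\cC$-modules as the modules over the Auslander algebra $\End_A(A\oplus\bigoplus_{X\in J}X)$ that vanish on $A$, and we compute all $\Ext$ groups over this algebra. This does not change $\Hom$ or $\Ext^1$. Let $G\subset P_M$ be a submodule. Choose a map of MCM modules $N_0\to M$ such that $G$ is the image of $P_{N_0}$. Pulling back a free cover of $M$ gives an exact sequence of MCM modules $0\to N_2\to N_1\to N_0\to0$ with $N_2\cong M[1]$ in $\cC$. It yields a triangle $N_1\to N_0\to M\to N_1[1]$ and a projective resolution
\[
0\to\Hom_A(-,N_2)\to\Hom_A(-,N_1)\to\Hom_A(-,N_0)\to G\to0.
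\]
Every $\cC$-module embeds in some $P_M$. Hence $\chi=\hom-\ext^1+\ext^2$ is a bilinear form on dimension vectors, and for every $\cC$-module $H$,
\begin{equation}\label{euler}
\begin{split}
\chi(G,H)&=\dim H(N_0)-\dim H(N_1)+\dim H(M[1]),\\
\ext^2(G,H)&\leq\dim H(M[1]).
\end{split}
\end{equation}

\begin{lemma}\label{form}
Let $a,c\in\mathbb{R}^J$.
\begin{enumerate}
\item $\chi(a,c)=\chi(c,\sigma a)$.
\item If $M$ has multiplicity vector $w$ and $P_M$ has dimension vector $p$, then $\chi(p,a)=\chi(a,p)=a\cdot\bar w$.
\item $\chi(a,a)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Auslander-Reiten sequence ending in $X$ resolves the simple $\cC$-module $S_X$. So
\[
\chi(S_X,S_Y)=\delta_{X,Y}-\irr(Y,X)+\delta_{X[1],Y},
\]
where $\irr$ counts arrows in the Auslander-Reiten quiver. Since $\irr(Y,X)=\irr(X[1],Y)$, we get (1). For (2), apply \eqref{euler} with $N_0=M$ and $N_1$ free, and then use (1).

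By (1), $\chi$ is symmetric on $\sigma$-invariant vectors, and $\chi(\bar a,\bar a)=4\chi(a,a)$. So in (3) we may assume that $a$ is invariant. Let $v_i$ be the characteristic vectors of the $\sigma$-orbits in $J$. The displayed formula gives $\chi(v_i,v_j)\leq0$ for $i\neq j$. For $M=\bigoplus_{X\in J}X$, the vector $p=\sum p_iv_i$ is invariant, with $p_i>0$ and $\chi(p,v_i)>0$. Therefore, for $a=\sum a_iv_i$,
\[
\chi(a,a)=\sum_i\chi(p,v_i)\frac{a_i^2}{p_i}-\sum_{i<j}\chi(v_i,v_j)\,p_ip_j\Big(\frac{a_i}{p_i}-\frac{a_j}{p_j}\Big)^2\geq0.\qedhere
\]
\end{proof}

\begin{prop}\label{cones}
Let $K\in\cC$ and $b\geq0$. Let $\Omega\subset\sEnd(K)$ be a nonempty constructible subset with $b(\cone\psi)\geq b$ for all $\psi\in\Omega$. Then $\codim\Omega\geq(b^2-m^2)/16$.
\end{prop}

\begin{proof}
For $\psi\in\Omega$ put $M=\cone\psi$ and $G=\coker(\psi\colon P_K\to P_K)$, so that $G\subset P_M$. Only finitely many objects $M$ and dimension vectors $e$ of $G$ occur. Fix one pair $(M,e)$ that occurs. Let $w$ be the multiplicity vector of $M$, and $p$ the dimension vector of $P_M$. The long exact sequence of the triangle, and \eqref{euler} with $N_0\cong N_1\cong K$, give
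\begin{equation}\label{half}
p=e+\sigma e,\qquad\chi(e,a)=a\cdot\sigma w,\qquad\chi(a,e)=a\cdot w.
\end{equation}
The last equality follows from the second by Lemma \ref{form}(1).

Let $\Omega'$ be the set of all $\psi\in\sEnd(K)$ whose cokernel on $P_K$ has dimension vector $e$ and embeds in $P_M$. It is enough to bound $\codim\Omega'$. Let $\Gr_e(P_M)$ be the projective scheme of submodules with dimension vector $e$. Consider the pairs $(\psi,\pi)$ such that $\pi\colon P_K\to P_M$ has image in $\Gr_e(P_M)$ and kernel $\psi(P_K)$. They map onto $\Omega'$ with fibers of dimension $\hom(G,P_M)=e\cdot w$. Their fiber over $G\in\Gr_e(P_M)$ has dimension at most
\[
\hom(P_K,G)+\hom(P_K,\ker\pi)=\dim\sEnd(K).
\]
Hence
\begin{equation}\label{codim}
\codim\Omega'\geq e\cdot w-\dim\Gr_e(P_M).
\end{equation}

By (C1) we can write $M=M_1\oplus M_2$ with $|b(M_1)-b(M_2)|\leq m$. Define $w_i$ and $p_i$ accordingly. Let $G_i\subset P_{M_i}$ be submodules with dimension vectors $e_i$, where $e_1+e_2=e$. Since $P_{M_j}$ is injective,
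\[
\hom(G_i,P_{M_j}/G_j)=e_i\cdot w_j-\hom(G_i,G_j)+\ext^1(G_i,G_j).
\]
By \eqref{euler}, this is at most
\[
B_{ij}\coloneqq e_i\cdot w_j+e_j\cdot\sigma w_i-\chi(e_i,e_j).
\]
Using \eqref{half} we find
\begin{equation}\label{sums}
B_{11}+B_{12}=e\cdot\sigma w_1,\qquad B_{11}+B_{21}=e\cdot w_1,\qquad\sum_{i,j}B_{ij}=e\cdot w.
\end{equation}
Moreover, by Lemma \ref{form}(2) and (3),
\begin{equation}\label{diagonal}
B_{11}=\tfrac14\,p_1\cdot\bar w_1-\chi\big(e_1-\tfrac12p_1,\,e_1-\tfrac12p_1\big)\leq\tfrac14\,p_1\cdot\bar w_1.
\end{equation}

A submodule of $P_M$ is determined by its intersection $G_1$ with $P_{M_1}$, its image $G_2$ in $P_{M_2}$, and a homomorphism $G_2\to P_{M_1}/G_1$. The tangent space of $\Gr_{e_i}(P_{M_i})$ at $G_i$ is $\Hom(G_i,P_{M_i}/G_i)$. So the stratum with given $(e_1,e_2)$ has dimension at most
\[
B_{11}+B_{22}+B_{21}=e\cdot w-B_{12}\leq e\cdot w-e\cdot\sigma w_1+\tfrac14\,p_1\cdot\bar w_1.
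\]
This bound is the same for all strata. If instead we intersect with $P_{M_2}$ and project to $P_{M_1}$, then $B_{21}$ replaces $B_{12}$, and $e\cdot w_1$ replaces $e\cdot\sigma w_1$. We average the two bounds and use $e\cdot\bar w_1=\frac12p\cdot\bar w_1$, which follows from \eqref{half}. Together with Lemma \ref{homs} this gives
\[
e\cdot w-\dim\Gr_e(P_M)\geq\tfrac14\,p_2\cdot\bar w_1\geq\tfrac14\,b(M_1)b(M_2)\geq\frac{b^2-m^2}{16}.
\]
The proposition now follows from \eqref{codim}.
\end{proof}

\begin{rmk}
For preprojective algebras, the Grassmannians of injective modules are Nakajima's Lagrangian quiver varieties (see \cite{ST11}). The numbers $B_{ij}$ are modelled on the tangent complex of a quiver variety (\cite{N98}), but no result from that theory is used.
\end{rmk}

\subsection{Subschemes of a cylinder}

Let $R=A[[x]]$, let $Z\subset\Spec R$ have length $n$, and put $V=\cO_Z$. The tangent space of the Hilbert scheme at $Z$ is $\Hom_R(I_Z,V)=\Ext^1_R(V,V)$. Write $V=F/K$ as an $A$-module, with $F$ free of finite rank, so that $K$ is MCM. Lift multiplication by $x$ to $\theta\in\End F$. Then $\theta$ preserves $K$ and defines a class $\psi$ in $E\coloneqq\sEnd(K)$. Up to a shift, $\cone\psi$ is the image of $\cone(x\colon V\to V)=V\otimes^{\mathbf L}_RA$ in the singularity category of $A$. Therefore
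\begin{equation}\label{betti}
b(\cone\psi)=b_g(Z).
\end{equation}

Let $L$ be the total ring of fractions of $A$. We view $\End F$, $\End K$ and $\Hom(K,F)$ as lattices in $\End(F\otimes L)$, and write $D=[\theta,-]$. If $\xi\in\Hom(K,F)$ and $\eta\in\End F$ satisfy $\eta+D\xi\in\End K$, then $\theta+\eps\eta$ acts on $F[\eps]/(1+\eps\xi)K[\eps]$, where $\eps^2=0$. This first order deformation of $V$ has a class in $\Ext^1_R(V,V)$, which is linear in $(\xi,\eta)$.

\begin{lemma}\label{tangent}
Let $U\subset E$ be a subspace containing $DE$. Let $T_U\subset\Ext^1_R(V,V)$ consist of the classes of those $(\xi,\eta)$ for which $\eta+D\xi$ lies in $\End K$ and maps to $U$. Then $\dim T_U\leq2n-\codim U$. If $K$ is not free, then $\dim T_E\leq2n-1$.
\end{lemma}

\begin{proof}
Put $K^*=\Hom_A(K,A)$, and let $KK^*$ be the image of $K\otimes K^*$ in $\End K$, so that $E=\End K/KK^*$. Consider
\[
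Q=\Hom(K,F)/(\End F+KK^*)=(F/K)\otimes_A(K^*/F^*)=V\otimes_A\omega_Z.
\]
Here we used that $K^*/F^*=\Ext^1_A(V,A)$ is the Matlis dual of $V$. The operator $D$ acts on $Q$ as $x\otimes1-1\otimes x$. Its cokernel is $V\otimes_R\omega_Z=\omega_Z$, so its kernel has dimension $n$. Let $j\colon E\to Q$ be induced by the inclusion $\End K\subset\Hom(K,F)$.

For $(\xi,\eta)$ as in the statement, the class of $\xi$ lies in $D^{-1}(jU)\subset Q$. This subspace contains $jE$, and
\begin{equation}\label{first}
\dim D^{-1}(jU)/jE=n+\dim(jU\cap DQ)-\dim jE.
\end{equation}

It remains to count the classes of those $(\xi,\eta)$ for which $\xi$ maps to $jE$, that is, $\xi\in\End F+\End K$. The elements $(\xi,0)$ with $\xi\in\End K$, and $(\xi,-D\xi)$ with $\xi\in\End F$, satisfy our condition and give trivial deformations. So we may assume $\xi=0$. Then $\eta\in\End F\cap\End K$, and the deformation depends only on the class of $\eta$ in $\End_A(V)/D\End_A(V)$. This space has dimension $\dim\End_R(V)=n$. The image of $\End F\cap\End K$ in $E$ is $\ker j$. Hence there is a surjection
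\[
\End_A(V)/D\End_A(V)\longrightarrow(\ker j+U)/U,
\]
and $\eta$ lies in its kernel, which has dimension $n-\dim(\ker j+U)+\dim U$. Adding \eqref{first} and using $\dim(\ker j+U)=\dim\ker j+\dim jU$, we obtain
\[
\dim T_U\leq2n-\codim U-\dim\big(jU/(jU\cap DQ)\big).
\]

For the last assertion we must show that $jE\not\subset DQ$. The trace defines a map $Q/DQ\to L/A$. For the trace pairing, the $A$-dual lattice of $KK^*$ is $\End K$. Since MCM modules over $A$ are reflexive, the dual lattice of $\End K$ is $KK^*$. If $K$ is not free, then $\mathrm{id}\notin KK^*$, so some endomorphism of $K$ has trace outside $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Choose coordinates in which $g=f(0,y,z)$ is the given section. For $s\neq0$, rescaling $x$ carries $\Sigma$ to a family on $f(sx,y,z)=0$. Take the limit of these families as $s\to0$ in the projective scheme $\Hilb^n(\Spec S/\m^n)$. It is a family of the same dimension on $g=0$, and its members satisfy $b_g\geq b$ by semicontinuity. So we may assume that $f=g$.

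Put $F=A^n$. For $Z\in\Sigma$, the elements $1,x,\dots,x^{n-1}$ define a surjection $F\to\cO_Z$ whose kernel is MCM of rank $n$. By (C1), one isomorphism class $K$ of kernels occurs for a dense set of $Z$. Let $\n$ be the maximal ideal of $A$, and choose $N>3n$ such that $\n^{N-2n}$ annihilates $E=\sEnd(K)$. Consider the triples
\[
(\iota,\theta,\psi)\in\big(\Hom(K,F)\oplus\End F\oplus\End K\big)\otimes A/\n^N
\]
with the following properties: $\iota\psi=\theta\iota$; the module $\coker\iota$ has length $n$; and, with $x$ acting by $\theta$, it is generated by the first basis vector and its annihilator belongs to $\Sigma$. These triples form a constructible set. Choose in it a smooth irreducible locally closed subset $T$ that dominates $\Sigma$. The cokernels form a vector bundle on $T$, so $T\to\Sigma$ is a morphism. The class of $\psi$ gives a second morphism $T\to E$.

The truncation is harmless. Since $\n^nF\subset\iota K$, any lift of a point or a tangent vector of $T$ satisfies $\iota\psi=\theta\iota$ exactly once $\psi$ and its derivative are changed by elements of $\n^{N-2n}\End K$. This does not affect their classes in $E$.

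Let $\Omega\subset E$ be the set of all conjugates of the image of $T$ under the connected group $E^\times$. It is irreducible, and $\codim\Omega\geq(b^2-m^2)/16$ by \eqref{betti} and Proposition \ref{cones}. At a general point of $T$, the differential of $T\to\Sigma$ is surjective, and $\psi$ is a smooth point of $\overline\Omega$. The tangent space $U$ of $\overline\Omega$ at $\psi$ contains $DE$. Identify $K$ with $\iota K$. A tangent vector $(\xi,\eta,\psi')$ of $T$ then satisfies $\psi'=\eta+D\xi$, and $\psi'$ maps to $U$. Hence the tangent space of $\Sigma$ lies in $T_U$, and Lemma \ref{tangent} gives $\dim\Sigma\leq2n-\codim\Omega$.

Finally, $T_E$ contains the class of $(0,\mathrm{id})$. This class is not tangent to $\Sigma$, because the trace of $x$ on $\cO_Z$ vanishes identically on $\Sigma$. So $\dim\Sigma\leq\dim T_E-1\leq2n-1$. If $b>0$, then $K$ is not free by \eqref{betti}, and we get $\dim\Sigma\leq2n-2$.
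\end{proof}

\section{The Hilbert schemes of points on compound simple surfaces}

To apply Theorem \ref{bound} we need a lower bound for $b_f(Z)$ in terms of the type. There is no such bound for arbitrary $Z$, but there is one for a pair that is general in its component. The proof uses the Bourbaki sequence of the ideal (\cite{HK}).

\begin{lemma}\label{general}
Let $f\in\m$ have order $e\geq2$, and put $R=S/(f)$. Let $Z'\subset Z$ be a pair in $\Spec R$, where $Z$ has ideal $\bar I\subset R$ and type $t\geq2$. Consider the deformations of this pair in $\Spec R$ over $\C[[\eps]]$ whose residual point stays at the origin.
\begin{enumerate}
\item If none of them lowers the type of $Z$ at the origin, then
\[
\frac{e}{e-1}\,(t+1)\leq b_f(Z)\leq\nu(\bar I)+t.
\]
\item If moreover none of them lowers $\nu(\bar I)$ at the origin, then $b_f(Z)=\nu(\bar I)+t$.
\end{enumerate}
\end{lemma}

\begin{proof}
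Minimal generators of $\Ext^1_R(\bar I,R)=\omega_Z$ define an extension
\[
0\to R^t\xrightarrow{\ s\ }M\to\bar I\to0
\]
with $\Ext^i_R(M,R)=0$ for $i>0$. Thus $M$ is MCM, it is locally free of rank $t+1$ on the punctured spectrum, and $b_f(Z)=b(M)$. Also $\omega_Z=\coker s^*$, and $s^*(M^*)\subset\m R^t$. The subscheme $Z'$ corresponds to a surjection $\omega_Z\to\C$, which we may take to be the last coordinate.

Each $u\colon R^t\to M$ gives a deformation of $Z$, as follows. The sequence trivializes $\bigwedge^{t+1}M$ on the punctured spectrum. Since $R$ has depth $2$, the trivialization extends to a map $\bigwedge^{t+1}M\to R$, and $M\to\bar I$ is the wedge product with the columns of $s$. The wedge product with the columns of $s+\eps u$ defines a map from $\bar I_\eps\coloneqq\coker(s+\eps u)$ to $R[[\eps]]$. This map is injective modulo $\eps$. So it is injective, and its cokernel $\cO_\eps$ is finite and flat over $\C[[\eps]]$, with special fiber $\cO_Z$. The dualizing module of $\cO_\eps$ is $\omega_\eps=\coker(s+\eps u)^*$. If the last coordinate induces a surjection $\omega_\eps/\m\omega_\eps\to\C[[\eps]]$, then the pair deforms with $Z$, and its residual point stays at the origin.

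Suppose that $M$ has a free summand. Let the first column of $u$ be a generator of a summand $R$, and let the other columns be zero. Then $\omega_\eps/\m\omega_\eps=\C\oplus\C[[\eps]]^{t-1}$. Since $t\geq2$, the pair deforms, and the type drops to $t-1$. So under the hypothesis of (1) there is no free summand, and $b_f(Z)=\nu(M)\leq\nu(\bar I)+t$. Let $(\alpha,\beta)$ be the matrix factorization of $M$, of size $b=\nu(M)$. Up to units, $\det\alpha=f^{t+1}$ and hence $\det\beta=f^{b-t-1}$. As $\det\beta\in\m^b$, we get $e(b-t-1)\geq b$. This proves (1).

Since $M$ has no free summand, $u^*(M^*)\subset\m R^t$ for every $u$, so the pair deforms for every $u$. As $\nu(M)>t$, we can choose $u$ injective modulo $\m$. Then the generic fiber of $\bar I_\eps$ has $\nu(M)-t$ generators at the origin. This proves (2).
\end{proof}

\begin{theorem}\label{smoothable}
Let $Z$ be an admissible finite subscheme of a smooth threefold. Then $Z$ and every pair $Z'\subset Z$ are smoothable.
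\end{theorem}

\begin{proof}
By (H1) we may work in $\A^3$. Let $\mathcal{U}_d\subset\Hilb^d(\A^3)$ be the admissible locus and $\mathcal{N}_d$ its preimage in $\Hilb^{d-1,d}(\A^3)$. By induction, assume that $\mathcal{U}_i$ is irreducible of dimension $3i$ for $i<d$. Since $\mathcal{N}_d\to\mathcal{U}_d$ is surjective, it suffices to show that all pairs in $\mathcal{N}_d$ are smoothable.

Suppose that a component $\cW$ of $\mathcal{N}_d$ has a non-smoothable general member $Z'\subset Z$. At the residual point, let $n$ be the length of $Z$, let $I\subset S$ be its ideal, and let $t$ and $t'$ be the types of $Z$ and $Z'$. The other connected components of $Z$ are smoothable by induction. If $I\not\subset\m^2$, the pair is smoothable by (H3). If $t=1$, the pair is determined by $Z$ and the residual point, so it is smoothable by (H4). Hence $I\subset\m^2$ and $t\geq2$. Put
\[
h=\dim\m^2/(I+\m^3),\qquad 0\leq h\leq6.
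\]
Applying $\Hom_S(\C,-)$ to $0\to\C\to\cO_Z\to\cO_{Z'}\to0$ gives
\begin{equation}\label{types}
t'\leq t+2.
\end{equation}

\emph{Step 1: a lower bound.} At the residual point, the ideal of $Z'$ has a minimal resolution with Betti numbers $r$, $r+t'-1$, $t'$ for some $r$. By flatness, the universal ideal has a local presentation with $r$ generators and $r+t'-1$ relations. By (H2), $\mathcal{N}_d$ is therefore locally defined by $r+t'-1$ equations in $\mathcal{U}_{d-1}\times\A^3\times\mathbb{P}^{r-1}$. Thus $\dim\cW\geq3d-t'$.

Choose a dense open subset of $\cW$ that is invariant under translation, meets no other component, and on which $n$, $t$, $t'$, $h$ and the embedding dimension are constant. Let $\cW_0$ be the part of it where the residual point is the origin. As the pair varies in $\cW_0$, the ideals $I$ form an irreducible family $\Sigma$, which we may assume locally closed after shrinking. A pair is determined by its residual point, a member of $\Sigma$, a line in the socle, and a point of $\mathcal{U}_{d-n}$. So $\dim\cW\leq3+\dim\Sigma+(t-1)+3(d-n)$, and
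\begin{equation}\label{lower}
\dim\Sigma\geq3n-2-t-t'.
\end{equation}

\emph{Step 2: an upper bound.} Fix $N\geq\max(n,5)$. Let $B$ be the space of polynomials in $\m^3$ of degree at most $N$. The subspace $I\cap B$ has codimension $n-4-h$ in $B$. Hence
\[
\mathcal{J}=\{(I,f):I\in\Sigma,\ f\in I\cap B\}
\]
is a vector bundle over $\Sigma$, of dimension $\dim\Sigma+\dim B-n+4+h$. Let $(I,f)$ be a general point, and put $b=b_f(\Spec S/I)$. By semicontinuity $b$ is the minimal value of this invariant on $\mathcal{J}$. Since $I\cap B$ contains all monomials of degree $N$, Bertini's theorem shows that $f$ is reduced.

Suppose first that the cubic part of $f$ is not a cube. By Lemma \ref{sections}, Theorem \ref{bound} applies with $m=2$ to the fiber of $\mathcal{J}\to B$ over $f$. This fiber has dimension at least $\dim\mathcal{J}-\dim B$. We obtain
\begin{equation}\label{upper}
\dim\Sigma\leq3n-4-h-\frac{b^2-4}{16}.
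\end{equation}

Otherwise the cubic parts are cubes, possibly zero, on all of $\mathcal{J}$. Then $I$ contains no element of order $2$, because the product of such an element with a general linear form does not begin with a cube. Since $I\not\subset\m^4$, the cubic parts of the elements of $I$ form a line $\C\ell^3$. Since $I\not\subset\fa_\ell^3$, the general $f$ is compound simple by Lemma \ref{sections}, and Theorem \ref{bound} applies with $m=6$. This weakens the estimate by $2$. But the image of $\mathcal{J}$ in $B$ now has codimension at least $7$, which improves it by $7$. So \eqref{upper} holds in this case too.

Combining \eqref{lower} and \eqref{upper}, we get
\begin{equation}\label{key}
t+t'\geq h+2+\frac{b^2-4}{16}.
\end{equation}

\emph{Step 3: the contradiction.} Take a general point of $\cW_0\times_\Sigma\mathcal{J}$. A deformation as in Lemma \ref{general}, with the other connected components of $Z$ kept fixed, stays in $\cW_0$ and so preserves $t$. This holds for any surface containing $\Spec S/I$. For the surface $f=0$ the deformation stays in $\cW_0\times_\Sigma\mathcal{J}$, so it also preserves $\nu(I/(f))$. As $f$ has order $3$, the lemma gives
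\[
b=\nu(I/(f))+t\geq\tfrac32(t+1).
\]

Suppose $h=6$. Then \eqref{types} and \eqref{key} give $9(t+1)^2-128(t+1)+496\leq0$. This quadratic has negative discriminant, a contradiction.

Suppose $3\leq h\leq5$. Then $I$ contains an element $q$ of order $2$, which is a minimal generator. Lemma \ref{general}(1) for $q$ gives $2(t+1)\leq\nu(I)-1+t$. Hence $b\geq\nu(I)-1+t\geq2t+2$. Now \eqref{types} and \eqref{key} give $t^2-6t+12\leq0$, a contradiction.

Suppose $h\leq2$. By Green's hyperplane restriction theorem (\cite{G89}), a standard graded algebra of dimension at most $2$ in degree $2$ becomes zero in degree $2$ modulo a general linear form $\ell$. So $\m^2\subset I+(\ell)$. At the origin, the cokernel of $\ell$ on $\cO_{Z'}$ therefore has length at most $3$. So has its kernel, and thus $t'\leq3$. The module $I/(f)$ surjects onto $I/(I\cap\m^3)\cong\C^{6-h}$, so $b\geq t+6-h$. Now \eqref{key} gives $(t-h)^2-4(t-h)+16\leq0$, again a contradiction.
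\end{proof}

We pass from the threefold to the surface by counting equations, as is done for planar curves in \cite{AIK}.

\begin{theorem}\label{main}
Let $X$ be an integral surface all of whose points are compound simple. Then $\Hilb^d(X)$ is irreducible of dimension $2d$ for every $d$.
\end{theorem}

\begin{proof}
By (H3), it suffices to show that every finite subscheme of $X$ deforms into the smooth locus. Suppose not, and let $n$ be the smallest length for which this fails. By (H1) and the minimality of $n$, some component $\mathcal{H}$ of $\Hilb^n(X)$ consists of schemes supported at a single point of $\Sing X$.

Near this point, $X$ is a divisor in a smooth threefold $Y$. A subscheme of $X$ is admissible in $Y$ by Lemma \ref{sections}. By Theorem \ref{smoothable}, $\Hilb^n(Y)$ is irreducible of dimension $3n$ near it. Inside $\Hilb^n(Y)$, the scheme $\Hilb^n(X)$ is the zero locus of a section of a vector bundle of rank $n$. Hence $\dim\mathcal{H}\geq2n$.

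Suppose that a general $Z\in\mathcal{H}$ has infinite projective dimension on $X$. By Theorem \ref{bound}, such schemes with a fixed support form a family of dimension at most $2n-2$. Since $\dim\Sing X\leq1$, we get $\dim\mathcal{H}\leq2n-1$, a contradiction.

Otherwise, by the Hilbert-Burch theorem, a general $Z$ is locally defined by the maximal minors of an $(r+1)\times r$ matrix $\phi$. The minors of $\phi+\eps C$ define a flat deformation of $Z$, for any constant matrix $C$. Matrices of rank less than $r$ have codimension $2$, and $\dim\Sing X\leq1$. So for general $C$ the generic fiber of this deformation misses $\Sing X$. This contradicts the choice of $\mathcal{H}$.
\end{proof}

\section{Consequences of the irreducibility theorem}

We begin with some classes of surfaces to which Theorem \ref{main} applies.

\begin{cor}
Let $X$ be an integral surface. All $\Hilb^d(X)$ are irreducible in each of the following cases:
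\begin{enumerate}
\item the singularities of $X$ are hypersurface double points, or hypersurface triple points whose tangent cone is not a triple plane;
\item $X$ is a general projection of a smooth projective surface to $\mathbb{P}^3$;
\item $X\subset\mathbb{P}^3$ has degree at most $5$ and no point of multiplicity at least $4$;
\item $X$ has isolated hypersurface singularities with Milnor numbers at most $26$.
\end{enumerate}
\end{cor}

\begin{proof}
We use Lemma \ref{sections}, which gives (1) at once. A general projection has only double points and triple points $xyz=0$, so (2) follows. A polynomial of degree at most $5$ in $\fa_\ell^3$ is divisible by $\ell$, which gives (3). By semicontinuity, the Milnor number is at least $27$ on $\m^4$ and at least $50$ on $\fa_\ell^3$, which gives (4).
\end{proof}

\begin{rmk}
The ideals $\m^4$ and $\fa_\ell^3$ have colengths $20$ and $34$. So Theorem \ref{smoothable} shows that $\Hilb^{d-1,d}(\A^3)$ is irreducible for $d\leq19$. For $\Hilb^d(\A^3)$ itself, see \cite{DJNT} for $d\leq11$; the introduction of \cite{GL} reports proofs by Micha{\l}ek for $d\leq21$.
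\end{rmk}

The next theorem extends \cite[Proposition 3.2]{Z}.

\begin{theorem}\label{modules}
Let $p$ be a compound simple point of a normal surface $X$, and let $N$ be a reflexive $\cO_{X,p}$-module with trivial determinant. Then there are a smooth pointed curve $(T,0)$ and a $T$-flat coherent sheaf near $(p,0)\in X\times T$ which restricts to $N$ over $0$ and is locally free over $T\setminus\{0\}$.
\end{theorem}

\begin{proof}
Shrink $X$ so that it is smooth away from $p$. Let $r$ be the rank of $N$. By Bertini's theorem, $r+1$ general linear combinations of generators of $N^*$ define an injection $N\to\cO_{X,p}^{r+1}$ whose cokernel is invertible on the punctured spectrum. The cokernel has positive depth and trivial determinant. So it is free, in which case $N$ is free, or it is the ideal of a finite scheme $Z$. By Theorem \ref{main}, $Z$ deforms into the smooth locus over some curve $(T,0)$. Lift the $r+1$ generators to the ideal of this family. Their sheaf of relations is flat over $T$ and restricts to $N$. It is locally free on the other fibers, because there the ideal has projective dimension at most one.
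\end{proof}

\begin{prop}\label{nested}
If $X$ is a normal integral surface all of whose points are compound simple, then $\dim\Hilb^{d-1,d}(X)\leq2d+2$ for every $d$.
\end{prop}

\begin{proof}
Take a general pair in a component, and let $n$ and $t$ be the length and type of $Z$ at the residual point $p$. The rest of $Z$ depends on at most $2(d-n)$ parameters by Theorem \ref{main}. If $p$ is a smooth point, the component has dimension at most $2d$ by (H3). Otherwise $p$ is one of finitely many points, and we apply Theorem \ref{bound}. For $t=1$ the dimension is at most $2d$. For $t\geq2$, Lemma \ref{general}(1) gives $b\geq\frac32(t+1)$, so the dimension is at most
\[
2d+(t-1)-\tfrac{9}{64}(t+1)^2+\tfrac94<2d+3.\qedhere
\]
\end{proof}

\section{Examples on other hypersurface singularities}

The families in this section are weighted versions of Iarrobino's construction (\cite{I72}); compare the $2$-step ideals of \cite{GGGL,GL}. Give $x,y,z$ the weights $1,1,c$, and let $f$ have weighted order at least $ce$. We will use
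\[
(c,e)=(1,4),\ (2,3),\ (3,3),
\]
which correspond to $f\in\m^4$, $f\in\fa_z^3$ and $f\in((z)+\m^3)^3$.

We want lower bounds for the dimensions of punctual Hilbert schemes and of their nested versions. These schemes are projective and depend on a finite jet of $f$. By semicontinuity of fiber dimension we may therefore assume that $f$ is general, so that its weighted initial form is monic of degree $e$ in $z$. Let $F^\bullet$ be the weight filtration of $R=S/(f)$. The monomials $x^ay^{a'}z^i$ with $i<e$ form a basis of the associated graded ring.

The quotient $F^k/F^{k+c}$ is a module over $R/F^c=\C[x,y]/(x,y)^c$. The basis monomials of weight $k$ with $c\mid a$ generate a free submodule, of rank at least $\frac1c\dim F^k/F^{k+1}$. For $u$ at most this number, the free submodules of rank $u$ form a nonempty family of dimension
\begin{equation}\label{count}
u\dim F^k/F^{k+c}-u^2\binom{c+1}{2}.
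\end{equation}
Their preimages in $R$ are ideals of colength $d=\dim R/F^{k+c}-u\binom{c+1}{2}$.

\begin{eg}\label{bad}
Let $(c,e)=(3,3)$ and $u=3k/4$, with $k$ a large multiple of $4$. Here $\dim F^k/F^{k+1}=3k-6$. So $2d=3k^2+O(k)$, while \eqref{count} equals $\frac{27}{8}k^2+O(k)$. Hence a surface with an equation in $((z)+\m^3)^3$, such as $z^3+x^9+y^9=0$, has reducible Hilbert schemes for these values of $d$.
\end{eg}

\begin{prop}\label{large}
Let $f\in\m^4$ or $f\in\fa_z^3$. For every large $k$ there are an integer $d$ and a family of pairs of lengths $d-1$ and $d$ in $\Spec S/(f)$ whose dimension is at least $2d+k-9$.
\end{prop}

\begin{proof}
For $(c,e)=(1,4)$ we have $\dim F^k/F^{k+1}=4k-2$ and $\dim R/F^k=2k^2-4k+4$. Take $u=2k$. Then $d=2k^2-2k+2$, the number \eqref{count} is $2d-4$, and the type is at least $2k-2$.

For $(c,e)=(2,3)$ we have $\dim F^k/F^{k+1}=3k-3$ and $\dim R/F^k=\frac12(3k^2-9k+14)$. Take $u=k$. Then $2d=3k^2-3k+8$, and \eqref{count} is $2d-8$. The image of $F^{k+1}$ in the quotient has dimension $3k-2u=k$ and lies in the socle.

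In both cases it remains to add the choice of a line in the socle.
\end{proof}

\begin{theorem}\label{characterization}
Let $X$ be a normal integral surface in a smooth threefold $Y$. The following are equivalent:
\begin{enumerate}
\item all points of $X$ are compound simple;
\item every pair in $X$ is smoothable in $Y$;
\item $\dim\Hilb^{d-1,d}(X)-2d$ is bounded independently of $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{smoothable} and Proposition \ref{nested}, (1) implies (2) and (3). Suppose that (1) fails at a point with equation $f$. By Lemma \ref{sections} and Proposition \ref{large}, (3) fails.

Assume that (2) holds nevertheless. An isolated singularity is finitely determined, so there is an $s$ such that every $f'\in f+\m^s$ is obtained from $f$ by an automorphism of $S$. By (H1), all punctual pairs on all the surfaces $f'=0$ are then smoothable in $\A^3$. Fix a large $k$, take $d$ as in Proposition \ref{large}, and work modulo $\m^N$ with $N\geq\max(d,s)$. The triples $(Z',Z,f')$ with $Z$ punctual of length $d$ and $f'\in I_Z$ form a family of dimension at least $\dim\m^s/\m^N+2d+k-9$. For fixed $Z$, the condition $f'\in I_Z$ has codimension at least $d-\dim S/\m^s$. So the pairs that occur form a family of dimension at least
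\[
3d+k-9-\dim S/\m^s.
\]
For large $k$ this exceeds $3d$, the dimension of the locus of smoothable pairs. Hence (2) fails.
\end{proof}

\begin{thebibliography}{GGGL}

\bibitem[AIK]{AIK}
A. Altman, A. Iarrobino, S. Kleiman. Irreducibility of the compactified Jacobian. In \textit{Real and Complex Singularities, Oslo 1976}, Sijthoff and Noordhoff, 1977, pp. 1-12.

\bibitem[BHPV]{BHPV}
W. Barth, K. Hulek, C. Peters, A. Van de Ven. \textit{Compact Complex Surfaces}, second edition. Springer, 2004.

\bibitem[BE77]{BE77}
D. Buchsbaum, D. Eisenbud. Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3. \textit{Amer. J. Math.}, 99, 447-485, 1977.

\bibitem[B21]{Bu}
R.-O. Buchweitz. \textit{Maximal Cohen-Macaulay Modules and Tate Cohomology}. Math. Surveys Monogr. 262, AMS, 2021.

\bibitem[C98]{C98}
J. Cheah. Cellular decompositions for nested Hilbert schemes of points. \textit{Pacific J. Math.}, 183, 39-90, 1998.

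\bibitem[CGGS]{CGGS}
A. Craw, S. Gammelgaard, \'A. Gyenge, B. Szendr\H{o}i. Punctual Hilbert schemes for Kleinian singularities as quiver varieties. \textit{Algebr. Geom.}, 8, 680-704, 2021.

\bibitem[CY]{CY}
A. Craw, R. Yamagishi. Hilbert schemes of points on canonical surfaces. arXiv:2607.08913.

\bibitem[DJNT]{DJNT}
T. Douvropoulos, J. Jelisiejew, B. I. U. N{\o}dland, Z. Teitler. The Hilbert scheme of 11 points in $\A^3$ is irreducible. arXiv:1701.03089.

\bibitem[E80]{E80}
D. Eisenbud. Homological algebra on a complete intersection, with an application to group representations. \textit{Trans. AMS}, 260, 35-64, 1980.

\bibitem[EL99]{EL99}
G. Ellingsrud, M. Lehn. Irreducibility of the punctual quotient scheme of a surface. \textit{Ark. Mat.}, 37, 245-254, 1999.

\bibitem[ES98]{ES98}
G. Ellingsrud, S. Str{\o}mme. An intersection number for the punctual Hilbert scheme of a surface. \textit{Trans. AMS}, 350, 2547-2552, 1998.

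\bibitem[F68]{F68}
J. Fogarty. Algebraic families on an algebraic surface. \textit{Amer. J. Math.}, 90, 511-521, 1968.

\bibitem[GGGL]{GGGL}
F. Giovenzana, L. Giovenzana, M. Graffeo, P. Lella. New components of Hilbert schemes of points and 2-step ideals. arXiv:2507.02789.

\bibitem[GL]{GL}
M. Graffeo, P. Lella. Components of the nested Hilbert scheme of few points. arXiv:2601.16765.

\bibitem[G89]{G89}
M. Green. Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann. In \textit{Algebraic Curves and Projective Geometry}, Lecture Notes in Math. 1389, Springer, 1989, pp. 76-86.

\bibitem[HK]{HK}
J. Herzog, M. K\"uhl. Maximal Cohen-Macaulay modules over Gorenstein rings and Bourbaki-sequences. In \textit{Commutative Algebra and Combinatorics}, Adv. Stud. Pure Math. 11, 1987, pp. 65-92.

\bibitem[I72]{I72}
A. Iarrobino. Reducibility of the families of 0-dimensional schemes on a variety. \textit{Invent. Math.}, 15, 72-77, 1972.

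\bibitem[I84]{I84}
A. Iarrobino. Compressed algebras: Artin algebras having given socle degrees and maximal length. \textit{Trans. AMS}, 285, 337-378, 1984.

\bibitem[J24]{J24}
J. Jelisiejew. Open problems in deformations of Artinian algebras, Hilbert schemes and around. In \textit{Deformation of Artinian Algebras and Jordan Type}, Contemp. Math. 805, AMS, 2024, pp. 3-25.

\bibitem[K78]{K78}
H. Kleppe. Deformation of schemes defined by vanishing of Pfaffians. \textit{J. Algebra}, 53, 84-92, 1978.

\bibitem[MP13]{MP13}
R. Mir\'o-Roig, J. Pons-Llopis. Reducibility of punctual Hilbert schemes of cone varieties. \textit{Comm. Algebra}, 41, 1776-1780, 2013.

\bibitem[N98]{N98}
H. Nakajima. Quiver varieties and Kac-Moody algebras. \textit{Duke Math. J.}, 91, 515-560, 1998.

\bibitem[R80]{R80}
C. J. Rego. The compactified Jacobian. \textit{Ann. Sci. \'E. N. S.}, 13, 211-223, 1980.

\bibitem[ST11]{ST11}
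A. Savage, P. Tingley. Quiver grassmannians, quiver varieties and the preprojective algebra. \textit{Pacific J. Math.}, 251, 393-429, 2011.

\bibitem[Y90]{Y90}
Y. Yoshino. \textit{Cohen-Macaulay Modules over Cohen-Macaulay Rings}. London Math. Soc. Lecture Note Ser. 146, Cambridge University Press, 1990.

\bibitem[Z17]{Z}
X. Zheng. The Hilbert schemes of points on surfaces with rational double point singularities. arXiv:1701.02435.

\end{thebibliography}

\end{document}
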